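\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Uniform hypocoercivity with mean field interaction]
{A short proof of uniform hypocoercivity for the kinetic Fokker--Planck
equation with mean field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillin, Liu, Wu and Zhang proved that mean field Langevin particles converge to
equilibrium in $H^1(\mu)$ at an exponential rate independent of their number,
under either of two sets of assumptions. We give one short proof for both. It
consists of an energy identity with a single parameter, one integration by parts
and, when the interaction force is unbounded, Herbst's argument for that force.
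It uses no Lyapunov function and assumes no hypocoercivity theorem. The constants
are explicit, and the same formula contains the improved rate that those authors
derived separately.
\end{abstract}

\maketitle

\section{Introduction}

We consider $N\ge2$ particles in $\RR^d$ whose positions $x=(x_1,\dots,x_N)$ and
velocities $v=(v_1,\dots,v_N)$ follow the Langevin dynamics
\[
\dd x_t=v_t\,\dd t,\qquad
\dd v_t=\sqrt2\,\dd B_t-v_t\,\dd t-\nabla V(x_t)\,\dd t .
\]
The potential is made of a confinement and a mean field interaction,
\begin{equation}\label{V}
V(x)=\sum_{i}U(x_i)+I(x),\qquad I(x)=\frac1{2N}\sum_{i,j}W(x_i-x_j).
\end{equation}
The equilibrium is $\mu=m\otimes\gamma$, where $\dd m=Z^{-1}e^{-V}\dd x$ and
$\gamma$ is the standard Gaussian measure. Densities relative to $\mu$ evolve by
the kinetic Fokker--Planck equation
\begin{equation}\label{kFP}
\partial_th+Lh=0,\qquad
L=-\Delta_v+v\cdot\nabla_v+v\cdot\nabla_x-\nabla V\cdot\nabla_v .
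\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\mu)$, and $\|\cdot\|_m$ for the norm of $L^2(m)$. Inside these
norms, vectors and matrices are measured in the Euclidean and Hilbert--Schmidt
norms. We set $\mu(h)=\int h\,\dd\mu$ and
$\|h\|_{H^1(\mu)}^2=\|h\|^2+\|\nabla_xh\|^2+\|\nabla_vh\|^2$.

Villani \cite{Villani} obtained exponential convergence in $H^1(\mu)$ when $m$
has a spectral gap and $|\nabla^2V|\le C(1+|\nabla V|)$. Baudoin \cite{Baudoin}
recovered this result by $\Gamma$-calculus. For the potential \eqref{V}, the
constants obtained in this way deteriorate with $N$. Guillin, Liu, Wu and Zhang
\cite{GLWZ} removed the dependence on $N$ while allowing $\nabla^2U$ to be
unbounded. They quote Villani's theorem and check its hypothesis by Lyapunov
functions, once for bounded $\nabla W$ and once under a uniform logarithmic
Sobolev inequality. Zhang \cite{Zhang} carried the Lyapunov method over to $H^k$
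for the Curie--Weiss model. Other dimension-free estimates concern entropy, with
a bounded Hessian \cite{GM,CLRW}, or $L^2$, with a Hessian bounded below
\cite{FLL}. They do not give the theorems of \cite{GLWZ}, of which we know no
proof besides the original one.

Our objective is a simpler proof of these theorems. We keep from \cite{GLWZ} the
idea of estimating $\nabla^2V$ one particle at a time, and make three changes.
\begin{enumerate}
\item The Lyapunov functions are replaced by one integration by parts, a
one-particle form of the computation behind \cite[Lemma A.24]{Villani}. The other
particles enter it only through the force $F_i=\nabla_{x_i}I$, so the two theorems
have the same proof.
\item The force is treated as a single centred Lipschitz function. Herbst's
argument, in the form of Aida, Masuda and Shigekawa \cite{AMS}, applies directly
to $|F_i|^2$. The detour through pair distances and a Gaussian integral
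representation is no longer needed.
\item Villani's three coefficients and the $4\times4$ matrix of \cite{GLWZ} are
replaced by one parameter and the identity \eqref{identity}. Writing the modified
norm as a sum of squares is Baudoin's idea \cite[Section 2.4]{Baudoin}. We add a
choice of weights that makes the dissipation explicit, and that also yields the
improved rate of \cite[Section 7]{GLWZ}.
\end{enumerate}

The paper is organized as follows. Section 2 contains the assumptions and the
statements. Section 3 proves the hypocoercivity theorem, including the domain
questions that arise when $V$ is only $C^2$. Section 4 estimates the force,
Section 5 proves the main theorem, and Section 6 comments on the rate.

\section{Main results}

\subsection{Framework}
The assumptions are those of \cite{GLWZ}, and their constants do not depend on $N$.

\smallskip
\noindent\textbf{(A1)} $U,W\in C^2(\RR^d)$, $W$ is even, and $Z<\infty$ for every
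$N\ge2$.

\noindent\textbf{(A2)} $|\nabla^2W|_{op}\le K$, with $K>0$.

\noindent\textbf{(A3)} $|\nabla^2U|_{op}\le K_1|\nabla U|+K_2$.

\noindent\textbf{UPI} $\kappa\,\|g-\int g\,\dd m\|_m^2\le\|\nabla g\|_m^2$ for all
$g\in C_c^\infty$, with $\kappa>0$.

\noindent\textbf{ULSI} $\ent_m(g^2)\le2C_{LS}\|\nabla g\|_m^2$ for all
$g\in C_c^\infty$.
\smallskip

Here $\ent_m(f)=\int f\log f\,\dd m-\int f\,\dd m\,\log\int f\,\dd m$. Non-convex
examples are given in \cite[Section 2.4]{GLWZ}.

We use the following textbook facts \cite[Chapters 4 and 5]{BGL}. Both
inequalities extend to $H^1(m)$, which then contains all Lipschitz functions.
ULSI implies UPI with $\kappa=1/C_{LS}$. By tensorization, UPI gives
\begin{equation}\label{tensor}
\|h-\mu(h)\|^2\le\|\nabla_vh\|^2+\kappa^{-1}\|\nabla_xh\|^2 .
\end{equation}
Finally, for bounded $\varphi$ we have the entropy inequality
\begin{equation}\label{entropy}
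\int\varphi g^2\,\dd m\le\ent_m(g^2)+\|g\|_m^2\log\int e^{\varphi}\,\dd m .
\end{equation}

On $C_c^\infty$ the transport part of $L$ is antisymmetric, so that
$\langle h,Lh\rangle=\|\nabla_vh\|^2$ and $\mu(Lh)=0$. Thus $L$ is accretive, hence
closable in $L^2(\mu)$, and we denote its closure by $L$ as well. We shall see
that $-L$ generates a contraction semigroup $e^{-tL}$. It is then the only
strongly continuous semigroup on $L^2(\mu)$ whose generator is given by
\eqref{kFP} on $C_c^\infty$.

\subsection{A hypocoercivity theorem}
The following explicit form of Villani's theorem \cite[Theorems 18 and 35]{Villani}
does not require $V$ to be of the form \eqref{V}.

\begin{thm}\label{thm:hypo}
Let $V$ be of class $C^2$ and let the probability measure $m$ satisfy the
Poincar\'e inequality with constant $\kappa$. Assume that, for some
$\alpha,\beta\ge0$,
\begin{equation}\label{bounded}
\|\nabla^2V\,\nabla_vh\|\le\alpha\|\nabla_x\nabla_vh\|+\beta\|\nabla_vh\|,
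\qquad h\in C_c^\infty .
\end{equation}
Set
\begin{equation}\label{constants}
s=1+2\alpha^2+\sqrt\beta,\qquad C_0=3s^{3/2},\qquad
\lambda=\frac{\kappa}{6\kappa+8s^2}.
\end{equation}
Then for all $h_0\in H^1(\mu)$ and $t\ge0$,
\begin{equation}\label{decay}
\|e^{-tL}h_0-\mu(h_0)\|_{H^1(\mu)}\le C_0e^{-\lambda t}\|h_0\|_{H^1(\mu)} .
\end{equation}
\end{thm}

\subsection{The main theorem}
Cases (i) and (ii) below are the two theorems of \cite[Section 2.3]{GLWZ}.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A3)} and one of the following.
\begin{enumerate}
\item[(i)] {\rm UPI} holds and $|\nabla W|\le K'$. In this case put $a=0$ and
$b=K'$.
\item[(ii)] {\rm ULSI} holds. In this case put $\kappa=1/C_{LS}$, $a=3KC_{LS}$ and
$b=K\sqrt{2dC_{LS}}$.
\end{enumerate}
Then \eqref{decay} holds for every $N\ge2$, with $C_0$ and $\lambda$ given by
\eqref{constants} and
\begin{equation}\label{alphabeta}
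\alpha=K_1(2+a),\qquad \beta=K+K_2+K_1\bigl(b+dK_1+\sqrt{dK_2}\bigr).
\end{equation}
In particular, $C_0$ and $\lambda$ do not depend on $N$.
\end{thm}

\section{Proof of the hypocoercivity theorem}

\subsection{The coercivity estimate}
Given $h$, write
\begin{gather*}
p=\nabla_vh,\qquad q=\nabla_xh,\qquad r=p+q/s,\\
E=\|p\|^2+\|r\|^2,\qquad D=\|\nabla_vp\|^2+\|\nabla_vr\|^2 .
\end{gather*}
Since $q=s(r-p)$,
\begin{equation}\label{q}
\|q\|^2\le2s^2E,\qquad \|\nabla_xp\|^2=\|\nabla_vq\|^2\le2s^2D .
\end{equation}
Let $((\cdot,\cdot))$ be the inner product of the norm
$\|h\|_*^2=2s\|h\|^2+E$. As $s\ge1$,
\begin{equation}\label{equiv}
(3s^2)^{-1}\|h\|_{H^1(\mu)}^2\le\|h\|_*^2\le3s\|h\|_{H^1(\mu)}^2 .
\end{equation}

\begin{lem}\label{lem:coercive}
Under the assumptions of Theorem \ref{thm:hypo}, every $h\in C_c^\infty$ satisfies
\[
((h,Lh))\ge\tfrac12(D+sE)\ge\lambda\|h-\mu(h)\|_*^2 .
\]
\end{lem}

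\begin{proof}
Differentiation gives $\nabla_vLh=Lp+p+q$ and $\nabla_xLh=Lq-\nabla^2Vp$. With
$\langle u,Lu\rangle=\|\nabla_vu\|^2$, this yields
\[
((h,Lh))=2s\|p\|^2+D+\langle p+r,p+q\rangle-s^{-1}\langle r,\nabla^2Vp\rangle .
\]
Now $\langle p+r,q\rangle=s(\|r\|^2-\|p\|^2)$, so
\begin{equation}\label{identity}
((h,Lh))=D+sE+\langle p+r,p\rangle-s^{-1}\langle r,\nabla^2Vp\rangle .
\end{equation}
The third term is at least $-E/2$. For the last one, \eqref{bounded} and \eqref{q}
give
\[
s^{-1}\|r\|\,\|\nabla^2Vp\|
\le\|r\|\Bigl(\alpha\sqrt{2D}+\frac\beta s\|p\|\Bigr)
\le\frac D2+\Bigl(\alpha^2+\frac\beta{2s}\Bigr)E .
\]
The first inequality follows, because $1+2\alpha^2+\beta/s\le s$. For the second,
\eqref{tensor} and \eqref{q} give
$\|h-\mu(h)\|_*^2\le(1+2s+4s^3/\kappa)E\le sE/(2\lambda)$.
\end{proof}

\subsection{Passage to the semigroup}
For solutions regular enough to justify the computation, Gronwall's lemma turns
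Lemma \ref{lem:coercive} into
\begin{equation}\label{contraction}
\|e^{-tL}f\|_*\le e^{-\lambda t}\|f\|_*,\qquad f\in H^1(\mu),\quad\mu(f)=0 .
\end{equation}
By \eqref{equiv}, this gives \eqref{decay} on taking $f=h_0-\mu(h_0)$. It remains
to prove \eqref{contraction} without assuming such regularity. We do so by the
elliptic regularization of Kato and Okazawa \cite{Okazawa}.

Let $A\ge2s$ be the self-adjoint operator of the form $((\cdot,\cdot))$ on
$H^1(\mu)$. In the coordinates $(v-sx,sx)$ the gradient of $h$ is $(p,r)$. In
these coordinates, therefore, $A=2s-\Delta+\nabla\Psi\cdot\nabla$ with
$\Psi=V+|v|^2/2$. For any $\Psi\in C^2$, the operator
$-\Delta+\nabla\Psi\cdot\nabla$ is essentially self-adjoint on $C_c^\infty$ in
$L^2(e^{-\Psi})$ \cite{Wielens,BKR}. So $C_c^\infty$ is a core for $A$.

Let $\nabla_v^*=-\Div_v+v\,\cdot$ and $\nabla_x^*=-\Div_x+\nabla V\cdot$ be the
adjoints of the two gradients. For $h\in C_c^\infty$ we have
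$Lh=\nabla_v^*(p+q)-\nabla_x^*p$. The relations
$[\partial_{v_k},\partial_{v_l}^*]=\delta_{kl}$ and
$[\partial_{x_k},\partial_{x_l}^*]=\partial_{kl}^2V$ give, for test vector fields
$u$,
\[
\|\nabla_v^*u\|^2\le\|\nabla_vu\|^2+\|u\|^2,\qquad
\|\nabla_x^*u\|^2\le\|\nabla_xu\|^2+\langle u,\nabla^2Vu\rangle .
\]
By \eqref{bounded}, \eqref{q} and Lemma \ref{lem:coercive}, there is thus a
constant $c$ with
\[
\|Lh\|^2\le\tfrac c2(D+sE)\le c\,((h,Lh))=c\,\langle Ah,Lh\rangle ,
\]
whence $\|Lh\|\le c\|Ah\|$. Passing to the closure, we find that
$\operatorname{Dom}A\subset\operatorname{Dom}L$ and that
\begin{equation}\label{closure}
\|Lw\|\le c\|Aw\|,\qquad \langle Lw,Aw\rangle\ge\lambda\|w-\mu(w)\|_*^2,
\qquad w\in\operatorname{Dom}A .
\end{equation}
In particular $1\in\operatorname{Dom}L$, and $L1=0$ since the closure acts in the
sense of distributions.

Fix $\tau,\delta>0$ and $f\in H^1(\mu)$ with $\mu(f)=0$. By \eqref{closure}, the
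form $\langle(1+\tau L+\delta A)u,Aw\rangle$ is bounded and coercive on
$\operatorname{Dom}A$ with the norm $\|Aw\|$. As $A$ is onto, the Lax--Milgram
lemma gives $u_\delta\in\operatorname{Dom}A$ with
\[
(1+\tau L+\delta A)u_\delta=f .
\]
Integrating this equation gives $(1+2s\delta)\mu(u_\delta)=0$. Pairing it with
$Au_\delta$ then gives
\[
(1+\tau\lambda)\|u_\delta\|_*^2+\delta\|Au_\delta\|^2\le\|f\|_*\|u_\delta\|_* .
\]
Hence $\|u_\delta\|_*\le\|f\|_*/(1+\tau\lambda)$ and
$\|\delta Au_\delta\|\le\sqrt\delta\,\|f\|_*$. So $(1+\tau L)u_\delta\to f$ in
$L^2(\mu)$ as $\delta\to0$. Together with $L1=0$, this shows that $1+\tau L$ has
dense range. By the Lumer--Phillips theorem \cite[Chapter 1]{Pazy}, $-L$ generates
a contraction semigroup, and $u_\delta\to(1+\tau L)^{-1}f$ in $L^2(\mu)$. This
limit has mean zero. Closed balls of $\|\cdot\|_*$ are closed in $L^2(\mu)$, by
weak compactness, so
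\[
\|(1+\tau L)^{-1}f\|_*\le(1+\tau\lambda)^{-1}\|f\|_* .
\]
Iterate this $k$ times with $\tau=t/k$. Since $(1+tL/k)^{-k}f\to e^{-tL}f$ in
$L^2(\mu)$, we obtain \eqref{contraction}, and Theorem \ref{thm:hypo} is proved.
\qed

\section{The interaction force}

We return to the potential \eqref{V}. Differentiating $I$ twice in a direction
$z\in\RR^{Nd}$ and using (A2), we get, as in \cite[Section 4]{GLWZ},
\begin{equation}\label{hessI}
|z\cdot\nabla^2I\,z|\le\frac K{2N}\sum_{i,j}|z_i-z_j|^2\le K|z|^2,
\qquad\text{so}\quad|\nabla^2I|_{op}\le K .
\end{equation}
In particular the force $F_i=\nabla_{x_i}I=\frac1N\sum_j\nabla W(x_i-x_j)$ is
$K$-Lipschitz on $\RR^{Nd}$.

\begin{lem}\label{lem:force}
In either case of Theorem \ref{thm:main}, for every $i$ and every
$g\in C_c^\infty(\RR^{Nd})$,
\[
\|F_ig\|_m\le a\|\nabla g\|_m+b\|g\|_m .
\]
\end{lem}

\begin{proof}
In case (i), $|F_i|\le K'$ and there is nothing to prove. In case (ii), put
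$\theta=2C_{LS}K^2$. As $\nabla W$ is odd and $m$ is exchangeable, $F_i$ has mean
zero. The Poincar\'e inequality for its $d$ components then gives
$\|F_i\|_m^2\le d\theta/2$.

Let $f=\min(|F_i|,k)$ with $k>0$, and $\Lambda(\tau)=\log\int e^{\tau f^2}\dd m$.
Since $|\nabla f|\le K$, ULSI applied to $e^{\tau f^2/2}$ gives
$\tau\Lambda'-\Lambda\le\theta\tau^2\Lambda'$. This says that
$(\tau^{-1}-\theta)\Lambda(\tau)$ is nonincreasing on $(0,\infty)$. Its limit at
$0$ is $\|f\|_m^2\le d\theta/2$, so $\Lambda(1/(2\theta))\le d/2$. Now
\eqref{entropy} with $\varphi=f^2/(2\theta)$, followed by ULSI, yields
\[
\|fg\|_m^2\le2\theta\ent_m(g^2)+d\theta\|g\|_m^2
\le8K^2C_{LS}^2\|\nabla g\|_m^2+2dK^2C_{LS}\|g\|_m^2 .
\]
Let $k\to\infty$ and take square roots.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:hypo}, it suffices to verify \eqref{bounded} with the constants
\eqref{alphabeta}. Fix $i$ and $g\in C_c^\infty(\RR^{Nd})$, and write
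$G=\nabla U(x_i)$, so that $\nabla_{x_i}V=G+F_i$. An integration by parts in $x_i$
gives $\int g^2G\cdot(G+F_i)\,\dd m=\int\Div_{x_i}(g^2G)\,\dd m$, that is,
\[
\|Gg\|_m^2=\int gG\cdot(2\nabla_{x_i}g-gF_i)\,\dd m+\int g^2\Delta U(x_i)\,\dd m .
\]
By (A3), $\Delta U(x_i)\le dK_1|G|+dK_2$. The Cauchy--Schwarz inequality and
Lemma \ref{lem:force} therefore give
\[
\|Gg\|_m^2\le\|Gg\|_m\bigl((2+a)\|\nabla g\|_m+(b+dK_1)\|g\|_m\bigr)
+dK_2\|g\|_m^2 .
\]
For nonnegative numbers, $X^2\le XY+T^2$ implies $X\le Y+T$. This bounds
$\|Gg\|_m$, and a second use of (A3) gives
\begin{equation}\label{oneparticle}
\bigl\||\nabla^2U(x_i)|_{op}\,g\bigr\|_m\le K_1\|Gg\|_m+K_2\|g\|_m
\le\alpha\|\nabla g\|_m+(\beta-K)\|g\|_m .
\end{equation}

Now let $h\in C_c^\infty(\RR^{2Nd})$, and let $p=\nabla_vh$ have components
$p_{il}$, $1\le i\le N$, $1\le l\le d$. The matrix $\nabla^2V-\nabla^2I$ is block
diagonal with blocks $\nabla^2U(x_i)$, so \eqref{hessI} gives
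\[
\|\nabla^2Vp\|\le K\|p\|
+\Bigl(\sum_{i,l}\bigl\||\nabla^2U(x_i)|_{op}\,p_{il}\bigr\|^2\Bigr)^{1/2}.
\]
Apply \eqref{oneparticle} to each $g=p_{il}(\cdot,v)$, and then Minkowski's
inequality in the variables $(i,l,v)$. The last term is at most
$\alpha\|\nabla_xp\|+(\beta-K)\|p\|$. No factor $N$ appears, because
$\sum_{i,l}\|\nabla_xp_{il}\|^2$ is exactly $\|\nabla_xp\|^2$. This proves
\eqref{bounded}. \qed

\section{On the rate of convergence}

In \cite[Section 7]{GLWZ} the hypothesis on the Hessian takes the form
\[
\|\nabla^2V\,\nabla_vh\|^2\le M_1\|\nabla_x\nabla_vh\|^2+M_2\|\nabla_vh\|^2 .
\]
It implies \eqref{bounded} with $\alpha=\sqrt{M_1}$ and $\beta=\sqrt{M_2}$, so
Theorem \ref{thm:hypo} gives
\[
\lambda=\frac{\kappa}{6\kappa+8\bigl(1+2M_1+M_2^{1/4}\bigr)^2}.
\]
Fix $\kappa$. When $M_1=M_2=M$ is large, this rate is of order $M^{-2}$, as in
\cite[Section 3]{GLWZ}. When $M_1$ is fixed and $M_2$ is large, it is of order
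$M_2^{-1/2}$. This is the improvement obtained in \cite[Section 7]{GLWZ} from a
second matrix and a case distinction.

\end{document}
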